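\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\hR}{\widehat{\mathbb R}^n}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\gap}{gap}

\title[Failure of uniformization by sphere domains]{Failure of uniformization by sphere domains in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that circle domain uniformization has no quasiconformal counterpart in dimensions $n\geq3$, even for uniform domains with nearly round and widely separated complementary components. Given any quasiball $P\subset\R^n$ other than a round ball, we construct a uniform domain whose complement is a locally finite, uniformly relatively separated union of round balls and translates of $P$, and which is not quasiconformally equivalent to a domain bounded by round spheres and points. As a Gromov hyperbolic space, it is not even quasi-isometric to a uniform domain of that kind. We also show that no class of uniformly fat shapes can take the place of round balls. The main tool is a Liouville theorem for packings that assumes no bound on the dilatation.
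\end{abstract}
\maketitle

\section{Introduction}

A domain in $\hR=\R^n\cup\{\infty\}$ is a \textit{sphere domain} if each of its complementary components is a closed round ball or a point. For $n=2$ these are the \textit{circle domains}. A domain $\Omega\subsetneq\R^n$ is \textit{$A$-uniform} if any two points $x,y\in\Omega$ are the endpoints of a curve $\gamma\colon[0,1]\to\Omega$ with
\[
\ell(\gamma)\leq A|x-y|\quad\text{and}\quad
\min\{\ell(\gamma|_{[0,t]}),\ell(\gamma|_{[t,1]})\}\leq A\dist(\gamma(t),\partial\Omega)
\]
for all $t$. For domains in $\hR$ one uses the spherical metric instead. The \textit{quasihyperbolic metric} $k_\Omega$ is obtained by dividing the spherical length element by the spherical distance to $\partial\Omega$. Bonk, Heinonen, and Koskela \cite{BHK} showed that uniform domains are Gromov hyperbolic in this metric. In the plane they conjectured a converse, which was proved by Karafyllia and Ntalampekos.

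\begin{theorem}[{\cite[Theorem 1.2]{KN}}]\label{theorem:kn}
Every Gromov hyperbolic domain in the Riemann sphere is conformally equivalent to a uniform circle domain.
\end{theorem}

This is one of several planar theorems that produce round models; see also Herron--Koskela \cite{HK}. Koebe's conjecture, that every planar domain is conformally equivalent to a circle domain, was proved for countably connected domains by He and Schramm \cite{HS}, and a proof in general has recently been given in \cite{OpenAI}. There is also a quasiconformal theory. A \textit{$K$-quasiball} is the image of a closed ball under a $K$-quasiconformal homeomorphism of $\R^n$, and a family of continua is \textit{$\Delta$-relatively separated} if
\[
\dist(E,F)\geq\Delta\min\{\diam E,\diam F\}
\]
for any two distinct members $E,F$. Bonk \cite{Bonk} proved that in the plane every $\Delta$-relatively separated family of $K$-quasiballs is made round by a single quasiconformal map.

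It is natural to ask what remains of these results when $n\geq3$. By Liouville's theorem one has to allow quasiconformal maps. One also has to exclude obstructions caused by individual components, which go back to Gehring and V\"ais\"al\"a \cite{GV}, and by pairs of components. In a planar uniform domain the non-degenerate complementary components are automatically uniform quasiballs and are uniformly relatively separated \cite{MS,Gehring}. Thus the most cautious extension of Theorem \ref{theorem:kn} would assert that a \textit{uniform} domain with these two properties is quasiconformally equivalent to a sphere domain. Our main theorem shows that this fails as soon as a single non-round shape is permitted.

\begin{theorem}\label{theorem:main}
Let $n\geq3$, $\Delta>0$, and let $P\subset\R^n$ be a quasiball that is not a round ball. There exists a uniform domain $\Omega\subset\R^n$ whose complement is the union of a locally finite, $\Delta$-relatively separated family of round balls and translates of $P$, and which has the following properties.
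\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{main:qc} There is no quasiconformal map from $\Omega$ onto a sphere domain.
\item\label{main:qm} There is no quasi-M\"obius map from $\partial\Omega$ onto the boundary of a sphere domain in $\hR$.
\item\label{main:qi} The Gromov hyperbolic space $(\Omega,k_\Omega)$ is not quasi-isometric to $(D,k_D)$ for any uniform sphere domain $D\subset\hR$.
\end{enumerate}
\end{theorem}

For example, $P$ can be an ellipsoid whose axes are as close to equal as we wish. The domain $\Omega$ is countably connected, and its boundary components accumulate only at $\infty$.

In the plane, disks are not the only possible models. Following Schramm \cite{Schramm}, call a closed set $F\subset\hR$ \textit{$\tau$-fat} if $|F\cap B(y,r)|\geq\tau|B(y,r)|$ whenever $y\in F\cap\R^n$ and $F\not\subset B(y,r)$. Here $|\cdot|$ is Lebesgue measure. A domain is \textit{$\tau$-cofat} if all its complementary components are $\tau$-fat. Schramm showed that squares and other fat shapes can be used in place of disks. In higher dimensions no such substitution helps.

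\begin{theorem}\label{theorem:fat}
Let $n\geq3$ and $\tau>0$. There exists a uniform domain $\Omega\subset\R^n$, whose complement is the union of a locally finite, uniformly relatively separated family of round balls and congruent rectangular boxes, that is not quasiconformally equivalent to any $\tau$-cofat domain.
\end{theorem}

The closest earlier work is that of Bonk, Kleiner, and Merenkov \cite{BKM}. They proved that for $n\geq3$ a quasisymmetric map from a locally porous relative Schottky set onto a relative Schottky set is M\"obius. By packing the exterior of $P$ with balls, one can deduce from this that Bonk's theorem fails for $n\geq3$. That argument does not apply to uniform domains. A uniform domain contains a connected network of open tunnels of definite relative width at every location and scale, and a quasiconformal map can be modified freely there. One may try to let the relative width of the tunnels tend to zero, but the dilatation is then allowed to tend to infinity, and quasiconformal compactness is lost.

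We therefore need estimates in which the dilatation does not appear. In Section \ref{section:construction} we construct uniform domains together with a fractal family of lines that miss all tunnels. These lines spend so little time outside the round holes that the dilatation affects only an error term. This is an application of Schramm's transboundary method \cite{Schramm}. In the limit we obtain only a correspondence between two families of balls, with no homeomorphism attached to it. In Section \ref{section:rigidity} we show that such a correspondence is still rigid (Theorem \ref{theorem:rigidity}). The proof uses no reflections. It combines the divergence theorem with the arithmetic--geometric mean inequality, as in Gromov's proof of the isoperimetric inequality \cite[Appendix I]{MiS}. Theorems \ref{theorem:main} and \ref{theorem:fat} are proved in Section \ref{section:proofs}.

We do not characterize the uniform domains that admit a round model. Moreover, the uniformity constant in Theorem \ref{theorem:main} depends on $P$ and $\Delta$ in a way that our proof does not make explicit. We do not know whether it must blow up as $P$ approaches a round ball.

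\section{Uniform domains with many round holes}\label{section:construction}

Throughout the paper $n\geq3$, $n'=n/(n-1)$, and $\B$ is the open unit ball. The letter $C$ denotes a constant that may change from line to line. The projection $\pi_i\colon\R^n\to\R^{n-1}$ forgets the $i$-th coordinate, and we use it to identify the lines parallel to $e_i$ with points of $\R^{n-1}$.

\subsection{A criterion for uniformity}

For a domain $G\subset\R^n$ write $d(x)=\dist(x,\R^n\setminus G)$. Uniformity of $G$ is quantitatively equivalent to the following two conditions; see \cite[Theorem 2.15]{AHMNT}.
\begin{enumerate}
\item[(C)] There is $c>0$ such that for $x\in G$ and $0<r<\diam G$ there exists $y$ with $|x-y|\leq r$ and $d(y)\geq cr$.
\item[(H)] For each $\Lambda\geq1$ there is $C\geq1$ such that, if $d(x),d(y)\geq r$ and $|x-y|\leq\Lambda r$, then $x$ and $y$ are joined by a curve of length at most $Cr$ on which $d\geq r/C$.
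\end{enumerate}
If these hold for $r\leq r_0$, then they hold in any bounded range of $r$, with other constants. If $\R^n\setminus G$ lies within distance $R$ of a line, then they hold automatically for $r>8R$. Indeed, we can move the given points a distance $r/2$ away from the line and, since $n\geq3$, join them outside the cylinder of radius $r/2$ about that line.

\begin{lemma}[Assembling blocks]\label{lemma:assembly}
Let $X_h\subset B(0,R)$, $h\geq h_0$, be a sequence of non-empty compact sets such that each $\R^n\setminus X_h$ is an $A$-uniform domain. If $L\geq20AR$, then $\R^n\setminus\bigcup_h(X_h+hLe_1)$ is a uniform domain.
\end{lemma}
\begin{proof}
Let $t_h=hLe_1$. For $r\leq R$, condition (C) follows from the same condition for the block nearest to $x$. It remains to verify (H) for $r\leq8R$. A uniform curve of the $h$-th block with endpoints in $B(t_h,3R)$ stays at distance at least $R$ from the other blocks. This settles the case that $x,y$ lie in a common ball $B(t_h,3R)$. Otherwise, if $x\in B(t_h,2R)$ for some $h$, then $r\geq R/\Lambda$, and we use such a curve to join $x$ to $\partial B(t_h,2R)$. We treat $y$ in the same way. Finally, two points outside all the balls $B(t_h,2R)$ are joined by a line segment with detours along the boundaries of these balls.
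\end{proof}

\subsection{Packings}\label{section:packings}

Let $W\subset\R^n$ be a bounded open set. We assume that there is $c_0>0$ such that for $x\notin W$ and $r\leq1$ the set $B(x,r)\setminus W$ contains a ball of radius $c_0r$. Fix $a\in(0,1/4]$, a large integer $N\geq40n$ depending only on $n,a,c_0$, and an integer $k_0\geq1$. Set $s_k=N^{-k}$. The \textit{$k$-cubes} are the closed cubes of the grid $s_k\Z^n$, and $\Gamma_k$ is the union of their edges.

Let $S_{k_0-1}=W$. For $k\geq k_0$, in each $k$-cube $Q$ whose concentric triple $3Q$ lies in $S_{k-1}$ we place a concentric closed ball of radius $as_k$. These are the balls of \textit{generation} $k$. We denote their family by $\cB_k$, and we let $S_k$ be the open set obtained by removing them from $S_{k-1}$. Let $\cB=\bigcup_k\cB_k$. A ball of generation $k$ has distance at least $s_k$ from $\R^n\setminus W$, and at least $s_k/2$ from every other ball of generation at most $k$.

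Let $Y_k$ be the union of the $k$-cubes whose interiors meet $S_k$. Then $\br{S_k}\subset Y_k$.

\begin{lemma}\label{lemma:decay}
If $N$ is large enough, there exist $\theta<1$ and $C$ such that
\[
|Y_k|\leq C\theta^k\quad\text{and}\quad s_k^n\,\#\cB_k\leq C\theta^k
\]
for all $k\geq k_0$. In particular, the balls of $\cB$ cover almost all of $W$.
\end{lemma}
\begin{proof}
Let $Q$ be a $k$-cube and let $Q'$ be a $(k+1)$-cube containing its center. Either $Q'$ contains a ball of $\cB_{k+1}$, or $3Q'$ meets an earlier ball or $\R^n\setminus W$. In each case, within distance $s_{k+1}$ of $3Q'$ there is a ball of radius $c(a,c_0)s_{k+1}$ that misses $S_{k+1}$. For large $N$ this ball lies in $Q$ and contains a $(k+2)$-cube. Hence $|Y_{k+2}|\leq(1-N^{-2n})|Y_k|$, which gives the first estimate. The second follows because the balls of $\cB_k$ are disjoint and lie in $S_{k-1}$.
\end{proof}

\subsection{Tunnels and lines}\label{section:tunnels}

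We now discard some of the balls in order to open tunnels along the sets $\Gamma_k$. There are two integer parameters: $q\geq1$, which controls the width of the tunnels, and the depth $h\geq k_0$. Let
\[
M=N^q\quad\text{and}\quad\sigma=(1-2/M)^{-1}.
\]
Let $E=E_{q,h}$ be the closure of the set of real numbers whose fractional part has none of its first $h+1$ digits in base $M$ equal to $0$ or $M-1$. Every real number is within distance $2/M$ of $E$. On the other hand,
\begin{equation}\label{eq:gaps}
\dist(s_k\Z,E)\geq M^{-2}s_k\quad\text{for }0\leq k\leq h.
\end{equation}
Indeed, if $j=\lceil k/q\rceil$, then $s_k\Z\subset M^{-j}\Z$, and the latter set has distance at least $M^{-j-1}$ from $E$.

A line parallel to a coordinate axis is \textit{good} if its $n-1$ constant coordinates lie in $E$. On the good lines in each direction we use the measure $\mu=\mu_{q,h}$ on $\R^{n-1}$ with density
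\[
m=\sigma^{(h+1)(n-1)}\chi_{E^{n-1}}.
\]
For $j\leq h+1$, each one-dimensional factor of $\mu$ gives mass $0$ or $\sigma^jM^{-j}$ to every interval of the grid $M^{-j}\Z$. This has three consequences. Each unit cube of the integer grid has measure $1$. As $q\to\infty$, the measures $\mu_{q,h}$ converge weakly to Lebesgue measure, however $h$ is chosen. Finally,
\begin{equation}\label{eq:shadow}
\mu(\pi_iQ)\leq(\sigma^ks_k)^{n-1}\quad\text{for each $k$-cube $Q$, $1\leq k\leq h$.}
\end{equation}
From now on $q$ is so large that $\sigma^n\theta\leq\vartheta\coloneqq\theta^{1/2}$. By Lemma \ref{lemma:decay}, for $k_0\leq k\leq h$ we have
\begin{equation}\label{eq:tails}
\sum_{B\in\cB_k}\mu(\pi_iB)^{n'}\leq C\vartheta^k
\quad\text{and}\quad
\int_{S_h}m(\pi_ix)^{n'}\,dx\leq C\vartheta^h,
\end{equation}
where $C$ is independent of $q$, $h$, and $k$.

A ball of generation $k\leq h$ is \textit{retained} if at least $n-1$ coordinates of its center are within distance $3s_k$ of $E$. Note that every ball of generation at most $h$ that meets a good line is retained. Also, each fixed ball of $\cB$ is retained once $q$ and $h$ are large.

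\begin{lemma}[Tunnels]\label{lemma:tunnels}
Let $\delta=1/(17M^2)$ and $k\geq0$. Each retained ball of generation $l\geq k$ has distance at least $\delta s_k$ from $\Gamma_k$.
\end{lemma}
\begin{proof}
Let $B$ be such a ball and $x\in\Gamma_k$. Since $\Gamma_k\subset\Gamma_l$, we have $\dist(x,B)\geq s_l/4$. At least $n-1$ coordinates of $x$ lie in $s_k\Z$, and at least $n-1$ coordinates of the center of $B$ are within $3s_l$ of $E$. Since $n\geq3$, some index has both properties. By \eqref{eq:gaps},
\[
M^{-2}s_k\leq\dist(x,B)+4s_l\leq17\dist(x,B).\qedhere
\]
\end{proof}

\begin{lemma}[Uniformity]\label{lemma:uniform}
Let $V\supset W$ be a uniform domain that is bounded or has bounded complement, and let $V_h$ be obtained from $V$ by removing the retained balls. For fixed $q$, the domains $V_h$ are uniform with a constant independent of $h$.
\end{lemma}
\begin{proof}
By the remarks preceding Lemma \ref{lemma:assembly}, it suffices to verify (C) and (H) for small $r$. Let $b=4n$. Given $k$, call a retained ball \textit{old} if its generation is less than $k$. Call a point \textit{free} if it has distance at least $bs_k$ from all old balls and from $\R^n\setminus V$. Enlarge the radius of each old ball by $bs_k$. The old balls have distance at least $Ns_k/2\geq5bs_k$ from each other and from $\R^n\setminus V$. So the enlarged balls are disjoint, and their boundaries consist of free points.

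Let $\gamma$ be a curve of free points. The edges of the $k$-cubes that meet $\gamma$ form a connected graph of total length at most $C(n)(\ell(\gamma)+s_k)$. This graph has distance at least $s_k$ from the old balls and from $\R^n\setminus V$. By Lemma \ref{lemma:tunnels}, it has distance at least $\delta s_k$ from $\R^n\setminus V_h$.

For (C), let $x\in V_h$. Choose $y$ with $|x-y|\leq r/4$ and $\dist(y,\R^n\setminus V)\geq cr$, where $c\leq1/4$, and take the least $k$ with $bs_k\leq cr$. If $y$ is not free, it lies in an enlarged ball, and we move it radially to the boundary of that ball. Since $x$ is outside the original ball, $y$ moves by at most $|x-y|+bs_k$. A vertex of a $k$-cube containing the resulting free point is as required.

For (H), join $x$ to $y$ by a curve of length at most $Cr$ that has distance at least $r/C$ from $\R^n\setminus V$, and take the least $k$ with $bs_k\leq r/C$. Then $x$ and $y$ are free. Replace successively the part of the curve between its first entrance into an enlarged ball and its last exit by a shortest arc on the boundary of that ball. We obtain a curve of free points of length at most $\pi Cr/2$. The associated graph, together with two segments of length at most $\sqrt n\,s_k\leq r/2$ at $x$ and $y$, contains the required curve.
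\end{proof}

\section{Rigidity of fine packings}\label{section:rigidity}

Let $U\subset\R^n$ be a bounded domain with $|\partial U|=0$ and $U=\inter\br U$. A \textit{full packing} of $U$ is a family $\cB$ of pairwise disjoint closed balls $B\subset U$, of radii $r_B>0$, that cover almost all of $U$. Its \textit{mesh} is $\sup r_B$.

A \textit{round model} of $\cB$ assigns to each $B\in\cB$ a closed ball $B'\subset\br\B$ of radius $R_B\geq0$ and a point $y_B\in B'$, so that the balls $B'$ have disjoint interiors and the following conditions hold. All lines in this section are parallel to a coordinate axis.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m1} $\sum_B|B|\,y_B=0$.
\item\label{m2} On almost every line, if a segment $J\subset U$ has its endpoints in $\inter B_1$ and $\inter B_2$, then
\[
\dist(B_1',B_2')\leq\sum_{B\cap J\neq\emptyset,\ B\neq B_1,B_2}2R_B.
\]
\item\label{m3} Let $\psi\colon\br\B\to\R$ be $1$-Lipschitz with $\psi=0$ on $\partial\B$. Set $g=\psi(y_B)$ on $\inter B$ and $g=0$ on $\R^n\setminus\br U$. Then on almost every line, for all points $x,x'$ at which $g$ is defined,
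\[
|g(x)-g(x')|\leq\sum_{B\cap[x,x']\neq\emptyset}2R_B.
\]
\end{enumerate}

\begin{theorem}\label{theorem:rigidity}
If $U$ is not a round ball, then no full packing of $U$ with sufficiently small mesh has a round model.
\end{theorem}

\subsection{The sharp derivative estimate}

Given a round model, define almost everywhere in $U$ the functions
\[
w=\sum_By_B\chi_B\quad\text{and}\quad\rho=\sum_B\frac{R_B}{r_B}\chi_B.
\]
Then $\int\rho^n=\sum|B'|\leq|\B|$. In particular, $\sum R_Br_B^{n-1}<\infty$. For a matrix $A$, let $\|A\|_*$ be the sum of its singular values. This is a norm, and it equals the maximum of $\langle O,A\rangle=\operatorname{tr}(O^TA)$ over orthogonal matrices $O$.

\begin{lemma}\label{lemma:sharp}
There exist measurable maps $u^1,\dots,u^n\colon U\to\br\B$ such that $u^i$ is locally absolutely continuous on almost every line parallel to $e_i$, and $u^i\in B'$ almost everywhere in $B$. Moreover, the matrix $G$ with columns $\partial_1u^1,\dots,\partial_nu^n$ satisfies
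\[
\int_B|G|\leq C(n)\int_B\rho\quad\text{and}\quad\Big\|\int_BG\Big\|_*\leq n\int_B\rho
\quad\text{for each }B\in\cB.
\]
\end{lemma}
\begin{proof}
Almost every line $\ell$ parallel to $e_i$ satisfies \ref{m2}, is tangent to no ball, has $\sum_{B\cap\ell\neq\emptyset}R_B<\infty$, and has almost all of $\ell\cap U$ covered by the disjoint chords $B\cap\ell$. Let $I$ be a component of $\ell\cap U$, and let $Z$ be the set of points of $I$ that are not interior to a chord.

Each $x\in Z$ is a limit of chords that do not contain it. By \ref{m2} and the convergence of the series, the points $y_B$ converge as these chords tend to $x$. We call the limit $u^i(x)$. It also follows from \ref{m2} that $u^i(x)\in B'$ if $x$ is an endpoint of the chord of $B$, and that
\[
|u^i(x)-u^i(x')|\leq\sum_{\emptyset\neq B\cap\ell\subset[x,x']}2R_B\quad\text{for }x,x'\in Z.
\]
Extend $u^i$ affinely to each chord. The increments of the extension are bounded by the integrals of the integrable function that equals $2R_B/\operatorname{length}(B\cap\ell)$ on $B\cap\ell$. Thus $u^i$ is absolutely continuous on $I$, and $\int_B|\partial_iu^i|\leq2R_B|\pi_iB|$. This gives the first estimate.

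Fix $B_0\in\cB$, with outer unit normal $\nu$. Each $u^i$ is defined almost everywhere on $\partial B_0$. We claim that these $n$ boundary functions agree. Let $i\neq j$ and $\eta>0$. By symmetry it suffices to consider the set
\[
\Sigma=\{x\in\partial B_0:\nu_i(x)\geq\eta,\ \nu_j(x)\geq\eta\}.
\]
For $x\in\Sigma$ and small $t>0$, consider the polygonal path with vertices $x$, $x+te_i$, and $x+te_i+te_j$. It lies in $U$ and meets $B_0$ only at $x$. By Fubini's theorem, for almost every $t$ and almost every $x\in\Sigma$, the last two vertices are interior to balls of $\cB$ and both segments lie on non-exceptional lines. For a given ball $B\neq B_0$, the set of $x\in\Sigma$ whose path meets $B$ has area at most $C(n,\eta)r_B^{n-1}$. Applying \ref{m2} to both segments and integrating, we get
\[
\int_\Sigma|u^i(x)-w(x+te_i+te_j)|\,dS\leq C(n,\eta)\sum_{0<\dist(B,B_0)\leq2t}R_Br_B^{n-1}.
\]
The right side tends to $0$ with $t$. The same estimate holds for $u^j$, and the claim follows.

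Let $F\colon\partial B_0\to B_0'$ be the common boundary function and let $z$ be the center of $B_0'$. Integration along chords gives
\[
\int_{B_0}G=\int_{\partial B_0}(F-z)\otimes\nu\,dS.
\]
Since $\|(F-z)\otimes\nu\|_*=|F-z|\leq R_{B_0}$, the norm of this matrix is at most $n|\B|R_{B_0}r_{B_0}^{n-1}=n\int_{B_0}\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:rigidity}}

Suppose that there are full packings with meshes $\varepsilon_j\to0$ that have round models. We use the index $j$ for the associated objects. After passing to a subsequence, $\rho_j$ converges weakly in $L^n(U)$ to a function $\rho\geq0$.

\medskip\noindent\textbf{Step 1: A Sobolev limit.}
Let $\widetilde\rho_j=\sum_B(R_B/r_B)\chi_{2B}$. By Bojarski's lemma \cite{Bojarski}, $\|\widetilde\rho_j\|_n\leq C(n)\|\rho_j\|_n$. For $t>0$, condition \ref{m2} gives
\[
|w_j(x+te_i)-w_j(x)|\leq\int_{-\varepsilon_j}^{t+\varepsilon_j}\widetilde\rho_j(x+se_i)\,ds
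\]
for almost every $x$ with $[x,x+te_i]\subset U$. The right side has $L^n$ norm at most $C(t+\varepsilon_j)$. By the Kolmogorov--Riesz theorem, a subsequence of $w_j$ converges almost everywhere to a map $u\colon U\to\br\B$. Its difference quotients are bounded in $L^n$, so $u\in W^{1,n}(U)$. By \ref{m1},
\begin{equation}\label{eq:mean}
\int_Uu=0.
\end{equation}
The same argument with \ref{m3} shows that, for each Lipschitz function $\psi$ on $\br\B$ that vanishes on $\partial\B$,
\begin{equation}\label{eq:zero}
\text{the extension of $\psi\circ u$ by zero lies in $W^{1,n}(\R^n)$.}
\end{equation}

\medskip\noindent\textbf{Step 2: An upper bound for the derivative.}
Let $\varphi\in C_c^\infty(U)$ be non-negative and let $O$ be orthogonal. On each ball we replace $\varphi$ by its value at the center and use Lemma \ref{lemma:sharp}. This gives
\[
\int\varphi\,\langle O,G_j\rangle\leq n\int\varphi\rho_j+C(\varphi)\varepsilon_j.
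\]
Since $|u_j^i-w_j|\leq2\varepsilon_j\rho_j$, we have $u_j^i\to u$ in $L^1(U)$ for each $i$. Hence $G_j\to Du$ in the sense of distributions. Letting $O$ range over a countable dense set, we conclude that
\begin{equation}\label{eq:nuclear}
\|Du\|_*\leq n\rho\quad\text{almost everywhere.}
\end{equation}

\medskip\noindent\textbf{Step 3: A lower bound for the Jacobian.}
Let $\varphi\geq0$ be continuous on $\br\B$, with modulus of continuity $\omega$, and let $\eta>0$. Let $A_j$ be the union of the balls of the $j$-th packing with $R_B\leq\eta$. There are at most $\eta^{-n}$ other balls, so $|U\setminus A_j|\to0$. Since the balls $B'$ have disjoint interiors,
\[
\int_{A_j}\varphi(w_j)\rho_j^n=\sum_{R_B\leq\eta}\varphi(y_B)|B'|\leq\int_\B\varphi+\omega(2\eta)|\B|.
\]
The functions $\chi_{A_j}\varphi(w_j)^{1/n}\rho_j$ converge weakly in $L^n$ to $\varphi(u)^{1/n}\rho$. By lower semicontinuity of the norm, and after letting $\eta\to0$, we obtain
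\begin{equation}\label{eq:volume}
\int_U\varphi(u)\rho^n\leq\int_\B\varphi.
\end{equation}
This is an inequality between measures, so it holds for all Borel functions $\varphi\geq0$.

Let $J_u=\det Du$. There is a set $U_0\subset U$ of full measure that is a countable union of compact sets on which $u$ is Lipschitz, and the area formula applies on $U_0$; see \cite[Chapters 3 and 6]{EG}. If $T$ is a compact subset of one of these sets, then \eqref{eq:volume} gives
\[
\int_T\rho^n\leq|u(T)|\leq\int_T|J_u|.
\]
Together with \eqref{eq:nuclear} and the arithmetic--geometric mean inequality, this yields
\[
\rho^n\leq|J_u|\leq(\|Du\|_*/n)^n\leq\rho^n\quad\text{almost everywhere.}
\]
Therefore, almost everywhere, all singular values of $Du$ are equal to $\rho$.

\medskip\noindent\textbf{Step 4: Orientation.}
Let $N_\pm(y)$ be the number of points $x\in U_0$ with $u(x)=y$ and $\pm J_u(x)>0$. By the area formula, \eqref{eq:volume}, and the equality $|J_u|=\rho^n$, we have $N_++N_-\leq1$ almost everywhere.

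Let $\varphi\in C_c^\infty(\B)$, and let $\chi\in C_c^\infty(\B)$ equal $1$ near the support of $\varphi$. Replace the $i$-th coordinate of $\chi(u)u$ by $\varphi(u)$ and extend the resulting map by zero. By \eqref{eq:zero} this is a compactly supported map in $W^{1,n}(\R^n)$, so its Jacobian has integral zero. That is,
\[
0=\int_U(\partial_i\varphi)(u)J_u=\int_\B(N_+-N_-)\,\partial_i\varphi.
\]
Hence $N_+-N_-$ equals a constant $d\in\{0,1,-1\}$ almost everywhere in $\B$.

If $d=0$, then $N_+=N_-=0$ almost everywhere. Thus $J_u=0$, and $Du=0$ by Step 3. By \eqref{eq:mean} we have $u=0$. Now \eqref{eq:zero} with $\psi(y)=1-|y|$ says that $\chi_U\in W^{1,n}(\R^n)$, which is false.

So, after a reflection, $N_+=1$ and $N_-=0$ almost everywhere in $\B$. Then $u$ is non-constant and the operator norm of $Du$ satisfies $\|Du\|^n=J_u$ almost everywhere. By Reshetnyak's form of Liouville's theorem \cite{Reshetnyak}, a non-constant $W^{1,n}$ map with this property on a domain in $\R^n$, $n\geq3$, is the restriction of a M\"obius transformation. Since $N_+=1$, the open set $u(U)\subset\B$ is dense in $\B$. Since $U=\inter\br U$, it follows that $u(U)=\B$. Thus $U$ is a round ball.\qed

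\section{Non-existence of uniformizing maps}\label{section:proofs}

We recall some standard facts; see \cite{Vaisala:lectures}. A $K$-quasiconformal map $f\colon\Omega\to D$ is locally absolutely continuous on almost every line and satisfies $\|Df\|^n\leq K|J_f|$ almost everywhere. Like every homeomorphism between domains in $\hR$, it induces a bijection $S\mapsto S'$ between the complementary components, and $f(x)$ accumulates only on $S'$ as $x\to S$. Isolated boundary points are removable for quasiconformal maps. Hence, if $S$ is an isolated non-degenerate component, then $S'$ is non-degenerate.

\subsection{Cofat domains}

The crossing bars in the next proof exploit a familiar fact about ball packings: the smallest ball has only boundedly many neighbors; compare \cite{KS}.

\begin{proof}[Proof of Theorem \ref{theorem:fat}]
Let $\Lambda\geq4$ be a large constant, to be chosen depending only on $n$ and $\tau$, and fix an integer $p>(6(\Lambda+1))^n/\tau$. A $\tau$-fat set of diameter at least $d/2$ that meets $\br B(y,\Lambda d)$ occupies volume at least $\tau|\B|(d/6)^n$ in $B(y,(\Lambda+1)d)$. Therefore,
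\begin{equation}\label{eq:count}
\text{fewer than $p$ disjoint sets of this kind can meet $\br B(y,\Lambda d)$.}
\end{equation}

For $1\leq j,l\leq p$ consider the lower and upper bars
\begin{gather*}
[0,2p]\times[2j-1,2j]\times[0,1]^{n-3}\times[-1,0],\\
[2l-1,2l]\times[0,2p]\times[0,1]^{n-3}\times[1,2].
\end{gather*}
These two bars contain the bottom and top faces of the open unit cube
\[
Q_{j,l}=(2l-1,2l)\times(2j-1,2j)\times(0,1)^{n-2}.
\]
We apply Section \ref{section:construction} with $a=1/4$, with $W$ the union of these cubes, and with $V$ the complement of the $2p$ bars. By \eqref{eq:shadow}, we can choose $k_0$ so that $\mu(\pi_nB)\leq1/(4p)$ for every retained ball and all $q,h$. The balls in one cube $Q_{j,l}$ have total volume $1$. By \eqref{eq:shadow}, Lemma \ref{lemma:decay}, and dominated convergence as $\sigma\to1$, we can then fix $q$ so that
\begin{equation}\label{eq:sum}
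\sum_{B\subset Q_{j,l}\text{ retained}}\mu(\pi_nB)^{n'}\leq2\cdot4^n/|\B|\quad\text{for all }j,l,h.
\end{equation}
Let $\Omega$ be obtained from the sets $X_h=\R^n\setminus V_h$ as in Lemma \ref{lemma:assembly}. By Lemmas \ref{lemma:uniform} and \ref{lemma:assembly}, it is a uniform domain, and its complement has the required form.

Suppose that $f$ is a $K$-quasiconformal map from $\Omega$ onto a $\tau$-cofat domain. We consider the $h$-th block, translated back to its original position. Among its bars choose one, $P_1$, for which $d=\diam P_1'$ is least. Then $0<d<\infty$. Fix $y_0\in P_1'$. By \eqref{eq:count}, the opposite family contains a bar $P_2$ such that $P_2'$ misses $\br B(y_0,\Lambda d)$. Let $Q$ be the unit cube between $P_1$ and $P_2$, and let $\psi(y)$ be the truncation of $\log(|y-y_0|/d)/\log\Lambda$ to $[0,1]$. Then $\psi=0$ on $P_1'$ and $\psi=1$ on $P_2'$.

We estimate the variation of $\psi\circ f$ along each good line through $Q$ that is parallel to $e_n$, and integrate with respect to $\mu$. This gives
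\begin{equation}\label{eq:fat}
1\leq\int_{S_h\cap Q}|\nabla(\psi\circ f)|\,m(\pi_nx)\,dx+\sum_{B\subset Q\text{ retained}}\mu(\pi_nB)\operatorname*{osc}_{B'}\psi.
\end{equation}
We have $\int|\nabla(\psi\circ f)|^n\leq K\int|\nabla\psi|^n\leq C(n)K$. By H\"older's inequality and \eqref{eq:tails}, the first term is at most $1/4$ when $h$ is large.

Only sets $B'$ that meet the shell $\{d\leq|y-y_0|\leq\Lambda d\}$ contribute to the sum. By \eqref{eq:count}, those of diameter at least $d/2$ contribute at most $1/4$. Each of the others lies in $\{d/2\leq|y-y_0|\leq2\Lambda d\}$ and, by fatness, satisfies
\[
\Big(\operatorname*{osc}_{B'}\psi\Big)^n\leq\frac{C(n)}{\tau(\log\Lambda)^n}\int_{B'}\frac{dy}{|y-y_0|^n}.
\]
The sum of these $n$-th powers is at most $C(n)\tau^{-1}(\log\Lambda)^{1-n}$. By \eqref{eq:sum} and H\"older's inequality, the contribution of these sets is at most $1/4$ if $\Lambda$ was chosen large enough. This contradicts \eqref{eq:fat}.
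\end{proof}

\subsection{The domains of Theorem \ref{theorem:main}}

We write
\[
[x_1,x_2,x_3,x_4]=\frac{|x_1-x_2||x_3-x_4|}{|x_1-x_3||x_2-x_4|}.
\]
A homeomorphism $F$ is \textit{$\eta$-quasi-M\"obius} if it maps each quadruple with cross ratio $t$ to a quadruple with cross ratio at most $\eta(t)$, where $\eta$ is a homeomorphism of $[0,\infty)$.

Let $P$ and $\Delta$ be as in Theorem \ref{theorem:main}. We may assume that $0\in\inter P$. Let $\iota(x)=x/|x|^2$ and
\[
U=\iota(\hR\setminus P).
\]
Then $0\in U$, and $U$ is the interior of a quasiball that is not round. So $U$ is uniform, it satisfies the assumptions of Section \ref{section:rigidity}, and by quasisymmetry it satisfies the assumption on $W$ in Section \ref{section:packings}. We apply Section \ref{section:construction} with $V=W=U$.

We first choose $a$. For disjoint continua $E_1,E_2$, let $\kappa$ be the supremum of $[x,x',y,y']$ over $x,x'\in E_1$ and $y,y'\in E_2$. This is a M\"obius invariant. If $\dist(E_1,E_2)\geq t\diam E_1$, then $\kappa\leq2/t+1/t^2$ by the triangle inequality. Conversely, suppose that $E_1,E_2$ are bounded, that $s$ is the smaller diameter, and that $\dist(E_1,E_2)=ts$. Taking $x,y$ closest to each other and $|x-x'|=|y-y'|=s/2$, we see that $\kappa\geq1/(4t(t+1))$. The first estimate applies with $t=1/(4a)$ to any two sets among $\hR\setminus U$ and the balls of $\cB$. We can therefore choose $a$ so small that bounded M\"obius images of any two of these sets are $\Delta$-relatively separated.

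This determines $N$. By Lemma \ref{lemma:decay}, $\cB$ is a full packing of $U$ with mesh at most $s_{k_0}$. By Theorem \ref{theorem:rigidity}, we can fix $k_0$ so that
\begin{equation}\label{eq:nomodel}
\cB\text{ has no round model.}
\end{equation}

For large $q$ and $h\geq k_0$, let $X_h$ be the union of $P$ and the images under $\iota$ of the retained balls. By Lemma \ref{lemma:tunnels}, the retained balls miss $B(0,\delta)$. So their images are round balls, and $X_h\subset B(0,R)$ for some $R$ independent of $h$. Uniformity is preserved, quantitatively, by removing a point and by M\"obius transformations \cite{Vaisala:uniform}. By Lemma \ref{lemma:uniform}, the domains $\R^n\setminus X_h=\iota(V_h\setminus\{0\})$ are thus uniform with a constant independent of $h$. For large $L=L(q)$, Lemma \ref{lemma:assembly} shows that
\[
\Omega_q=\R^n\setminus\bigcup_{h\geq k_0}(X_h+hLe_1)
\]
is a uniform domain, and its complement has the form required in Theorem \ref{theorem:main}.

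The map $x\mapsto\iota(x-hLe_1)$ returns the $h$-th block to its original position. We take $L$ so large that it sends all other blocks into $B(0,M^{-2}/2)$. By \eqref{eq:gaps}, no good line meets this ball.

\subsection{Estimates along good lines}

Fix $q$, and suppose that \ref{main:qc} or \ref{main:qm} fails for $\Omega_q$. Then each complementary component $S$ of $\Omega_q$ in $\R^n$ corresponds to a round ball $S'$, and these balls are pairwise disjoint. For each $h$ we change coordinates in the source as above. In the target we apply a M\"obius transformation, so that $\hR\setminus U$ corresponds to $\hR\setminus\B$. The retained balls $B$ then correspond to disjoint balls $B'\subset\B$.

Choose points $y_B\in B'$. By Hersch's lemma \cite{Hersch}, a finite positive measure with compact support in $\B$ can be moved by a M\"obius automorphism of $\B$ so that its center of mass is $0$. So we may also assume that
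\begin{equation}\label{eq:hersch}
\sum_{B\text{ retained}}|B|\,y_B=0.
\end{equation}
These normalizations change neither the dilatation nor the function $\eta$.

Let $\ell$ be a good line, and let $J$ be a component of $\ell\cap S_h$ with an endpoint on a ball. Each endpoint of $J$ lies on a retained ball or on $\hR\setminus U$. Let $\gap(J)$ be the distance between the two corresponding sets in the target, and let $\mathcal E(\ell)$ be the sum of $\gap(J)$ over all such $J$.

\begin{lemma}\label{lemma:error}
For fixed $q$ and each coordinate direction, $\int\mathcal E\,d\mu_{q,h}\to0$ as $h\to\infty$.
\end{lemma}
\begin{proof}
\textbf{Case 1:} The correspondence comes from a $K$-quasiconformal map $f$. After normalization $f$ takes values in $\B$, so $\int\|Df\|^n\leq K|\B|$. On almost every good line we have $\mathcal E(\ell)\leq\int_{\ell\cap S_h}\|Df\|$. By H\"older's inequality and \eqref{eq:tails},
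\[
\int\mathcal E\,d\mu\leq CK^{1/n}\vartheta^{h/n'}.
\]

\noindent\textbf{Case 2:} The correspondence comes from an $\eta$-quasi-M\"obius map $F$. We restrict it to $X=\partial V_h$, so that $F(X)\subset\br\B$ and $F(\partial U)=\partial\B$. Let $s=s_h$, $\beta=8\sqrt n$, and let $Z$ be a maximal $s$-separated subset of $X$. Since $X\subset Y_h$, Lemma \ref{lemma:decay} gives $\#Z\leq C\theta^hs^{-n}$. For $z\in Z$ set $\omega_z=\diam F(X\cap B(z,\beta s))$. We claim that
\begin{equation}\label{eq:omega}
\sum_{z\in Z}\omega_z^n\leq C(n,\eta).
\end{equation}

Choose $z'\in Z\setminus\{z\}$ so that $d_z=|F(z)-F(z')|$ is least. The balls $B(F(z),d_z/2)$ are disjoint, so $\sum d_z^n\leq C(n)$. Call $z$ exceptional if $F(\partial U\setminus B(z,2\beta s))$ lies in a ball of radius $1/2$. Two such balls cannot cover $\partial\B$. Hence any two exceptional points are within distance $4\beta s$ of each other, and there are at most $C(n)$ of them. For these we use $\omega_z\leq2$. If $z$ is not exceptional, there is $z''\in\partial U\setminus B(z,2\beta s)$ with $|F(z')-F(z'')|\geq1/2$. For $x\in X\cap B(z,\beta s)$ different from $z$ and $z'$, we have $|x-z''|\geq\beta s$ and $|z-z'|\geq s$, so the triangle inequality gives $[z,x,z',z'']\leq1+2\beta$. Therefore
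\[
|F(z)-F(x)|\leq4\eta(1+2\beta)\,d_z.
\]
This proves \eqref{eq:omega}.

Next, let $x\in S_h$ lie on a good line, and let $Q$ be an $h$-cube containing $x$. Either $Q$ contains a ball of generation $h$, or $3Q$ meets an earlier ball or $\R^n\setminus U$. Any such ball is retained, by the definition of retention. Hence $\dist(x,X)\leq2\sqrt n\,s$. It follows that the balls $B(z,\beta s/2)$, $z\in Z$, cover the closure of each segment $J$ in the definition of $\mathcal E(\ell)$. Following a chain of these balls, we obtain
\[
\gap(J)\leq2\sum_{\dist(z,J)<\beta s/2}\omega_z.
\]
The segments $J$ on a given line are disjoint and have length at least $s/2$, so each $z$ occurs for at most $C(n)$ of them. By \eqref{eq:shadow}, \eqref{eq:omega}, and H\"older's inequality,
\[
\int\mathcal E\,d\mu\leq C(\sigma^hs)^{n-1}\sum_{z\in Z}\omega_z\leq C(\sigma^{nh}s^n\,\#Z)^{1/n'}\leq C\vartheta^{h/n'},
\]
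where $C$ is independent of $h$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main}}

We show that $\Omega_q$ satisfies \ref{main:qc} and \ref{main:qm} for all large $q$. Suppose instead that one of them fails for infinitely many $q$. For each such $q$, use Lemma \ref{lemma:error} to choose $h=h(q)\geq q$ so that $\int\mathcal E\,d\mu_{q,h}\leq1/q$ in all coordinate directions. We denote the corresponding objects by $\mu_q$, $\mathcal E_q$, $B_q'$, and $y_{B,q}$.

Each $B\in\cB$ is retained for all large $q$. By a diagonal argument, we may assume that for every $B\in\cB$ the balls $B_q'$ converge to a possibly degenerate ball $B'\subset\br\B$, and that $y_{B,q}\to y_B\in B'$. The balls $B'$ have disjoint interiors. We verify that they form a round model of $\cB$. Condition \ref{m1} follows from \eqref{eq:hersch} by dominated convergence.

For \ref{m2}, fix a direction $e_i$, distinct balls $B_1,B_2$, and rational numbers $t<t'$. For $z\in\R^{n-1}$ let $J_z$ be the segment of the line $\pi_i^{-1}(z)$ on which $t\leq x_i\leq t'$. The set $O$ of all $z$ for which $J_z$ lies in $U$ and runs from $\inter B_1$ to $\inter B_2$ is open. Let $I\subset O$ be a closed cube, and let $I_B=\{z\in I:J_z\cap B\neq\emptyset\}$. If $z\in I$ corresponds to a good line, then every ball of generation at most $h$ that meets $J_z$ is retained. The triangle inequality, integrated over $I$, gives for large $q$
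\[
\mu_q(I)\dist(B_{1,q}',B_{2,q}')\leq\frac1q+\sum_{B\neq B_1,B_2\text{ retained}}\mu_q(I_B)\diam B_q'.
\]
We have $\sum(\diam B_q')^n\leq2^n$. By \eqref{eq:tails} and H\"older's inequality, the balls of generation greater than $k$ contribute at most $C\vartheta^{k/n'}$, uniformly in $q$. The sets $I_B$ are convex, so $\mu_q(I_B)\to|I_B|$. We can therefore pass to the limit and obtain
\[
|I|\dist(B_1',B_2')\leq\int_I\ \sum_{B\cap J_z\neq\emptyset,\ B\neq B_1,B_2}2R_B\,dz.
\]
Since $I$ is arbitrary, the inequality in \ref{m2} holds for $J_z$ for almost every $z\in O$. There are only countably many choices of $i,B_1,B_2,t,t'$, and moving an endpoint within its ball does not change the inequality. This proves \ref{m2}.

For \ref{m3}, fix $\psi$, and define $g_q$ as in that condition, using the points $y_{B,q}$. Let $x,x'$ lie on a good line $\ell$, each of them either interior to a retained ball or outside $\br U$. Then
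\[
|g_q(x)-g_q(x')|\leq\mathcal E_q(\ell)+\sum_{B\cap[x,x']\neq\emptyset,\ B\text{ retained}}\diam B_q'.
\]
If $[x,x']\subset U$, this is the triangle inequality used above. Otherwise, we apply it from each endpoint in $U$ up to the first point of $\partial U$, and use that $\psi=0$ on $\partial\B$. The passage to the limit is the same as for \ref{m2}.

Thus $\cB$ has a round model, which contradicts \eqref{eq:nomodel}. We conclude that $\Omega=\Omega_q$ satisfies \ref{main:qc} and \ref{main:qm} when $q$ is large.

Finally, $\Omega$ is also uniform in the spherical metric \cite{Vaisala:uniform}. The Gromov boundary of a spherical uniform domain is quasisymmetrically equivalent to its boundary in $\hR$ \cite[Theorem 3.6]{BHK}. A quasi-isometry between geodesic Gromov hyperbolic spaces induces a quasisymmetric homeomorphism between their Gromov boundaries \cite[Theorem 6.5]{BS}. Since quasisymmetric maps are quasi-M\"obius, \ref{main:qi} follows from \ref{main:qm}.\qed

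\begin{thebibliography}{99}

\bibitem{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om, and T. Toro, \textit{A new characterization of chord-arc domains}, J. Eur. Math. Soc. \textbf{19} (2017), 967--981.

\bibitem{Bojarski} B. Bojarski, \textit{Remarks on Sobolev imbedding inequalities}, Complex analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{Bonk} M. Bonk, \textit{Uniformization of Sierpi\'nski carpets in the plane}, Invent. Math. \textbf{186} (2011), 559--665.

\bibitem{BHK} M. Bonk, J. Heinonen, and P. Koskela, \textit{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque \textbf{270} (2001).

\bibitem{BKM} M. Bonk, B. Kleiner, and S. Merenkov, \textit{Rigidity of Schottky sets}, Amer. J. Math. \textbf{131} (2009), 409--443.

\bibitem{BS} M. Bonk and O. Schramm, \textit{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. \textbf{10} (2000), 266--306.

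\bibitem{EG} L. C. Evans and R. F. Gariepy, \textit{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{Gehring} F. W. Gehring, \textit{Injectivity of local quasi-isometries}, Comment. Math. Helv. \textbf{57} (1982), 202--220.

\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, \textit{The coefficients of quasiconformality of domains in space}, Acta Math. \textbf{114} (1965), 1--70.

\bibitem{HS} Z.-X. He and O. Schramm, \textit{Fixed points, Koebe uniformization and circle packings}, Ann. of Math. (2) \textbf{137} (1993), 369--406.

\bibitem{HK} D. A. Herron and P. Koskela, \textit{Quasiextremal distance domains and conformal mappings onto circle domains}, Complex Variables Theory Appl. \textbf{15} (1990), 167--179.

\bibitem{Hersch} J. Hersch, \textit{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

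\bibitem{KN} C. Karafyllia and D. Ntalampekos, \textit{Uniformization of Gromov hyperbolic domains by circle domains}, arXiv:2405.13782.

\bibitem{KS} G. Kuperberg and O. Schramm, \textit{Average kissing numbers for non-congruent sphere packings}, Math. Res. Lett. \textbf{1} (1994), 339--344.

\bibitem{MS} O. Martio and J. Sarvas, \textit{Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{4} (1979), 383--401.

\bibitem{MiS} V. D. Milman and G. Schechtman, \textit{Asymptotic theory of finite dimensional normed spaces}, with an appendix by M. Gromov, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{OpenAI} OpenAI, \textit{Koebe's circle-domain conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Reshetnyak} Yu. G. Reshetnyak, \textit{Liouville's conformal mapping theorem under minimal regularity hypotheses}, Sibirsk. Mat. Zh. \textbf{8} (1967), 835--840.

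\bibitem{Schramm} O. Schramm, \textit{Transboundary extremal length}, J. Anal. Math. \textbf{66} (1995), 307--329.

\bibitem{Vaisala:lectures} J. V\"ais\"al\"a, \textit{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\bibitem{Vaisala:uniform} J. V\"ais\"al\"a, \textit{Uniform domains}, Tohoku Math. J. (2) \textbf{40} (1988), 101--118.

\end{thebibliography}

\end{document}
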